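\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Nz}{\mathbb{N}_0}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\rII}{\mathrm{II}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hw}{\hat{w}}
\newcommand{\htau}{\hat{\tau}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}

\begin{document}

\title{Exceptional orthogonal polynomials and the number of Darboux
transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of G\'omez-Ullate, Kamran and Milson that an
exceptional orthogonal polynomial system of codimension $m$ arises from a
classical operator by at most $m$ Darboux transformations. We also show that
$\sqrt{4N+1}-1$ transformations suffice, where $N$ is the codimension in the
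natural gauge, and that this bound is sharp. If the classical operator is
required to have an integrable positive weight, the conjecture fails for $m=1$,
but it holds for all $m\geq22$, and $m+1$ transformations are always enough.
\end{abstract}

\section{Introduction}

The Darboux transformation produces new Sturm-Liouville problems with
polynomial eigenfunctions from old ones. Bochner's theorem \cite{Bo} leaves only
the Hermite, Laguerre and Jacobi polynomials when every degree is present. When
$m$ degrees may be missing one obtains the exceptional systems of codimension
$m$ \cite{GKM09,Q,OS09}. G\'omez-Ullate, Kamran and Milson showed in
\cite{GKM10} that the two $X_m$ Laguerre families come from the classical one by
a single isospectral transformation, and they derived the shape-invariance of
these families from that fact. The purpose of this paper is to bound the number
of transformations needed for an arbitrary exceptional system.

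We begin by recalling what is known. The same authors conjectured in
\cite{GKM13} that every system of codimension $m$ is obtained from a classical
one by at most $m$ Darboux transformations, and they treated $m\leq2$ by
enumeration. Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{GFGM19},
extending a theorem of Oblomkov \cite{Ob}, proved that finitely many
transformations suffice, and left the bound open. The exceptional Jacobi
operators have since been classified \cite{GFGM24}. So have the Laguerre ones,
by Zhou \cite{Zh}, following Masoero and Ruzza \cite{MR}. Equivalent Wronskian
representations of one system are described by Maya diagrams
\cite{Od,Ta,GGM2}, and in the Hermite case the shortest representation was found
in \cite{GGM1}.

Two difficulties separate these results from the conjecture. For special
parameters the Maya diagrams degenerate, and Jacobi systems with arbitrarily
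many continuous parameters appear \cite{GFGM24}. Moreover, the diagrams control
the degree $N$ of a polynomial $\tau$ whose zeros are the poles of the operator.
If $\tau$ has multiple zeros, then $m$ can be smaller than $N$. This happens
already for $m=2$, with the weight $x^{1/4}e^{-x}/(4x+3)^4$ \cite{GKM13}.

Let $n$ be the least number of transformations leading from a classical operator
to a given system. In the present paper we prove, with no assumption on the
parameters or on the zeros of $\tau$, that
\begin{equation}\label{eq:main}
 \left\lfloor \frac{(n+1)^2}{4}\right\rfloor\;\leq\; N\;<\;
 \left\lfloor \frac{(m+2)^2}{4}\right\rfloor .
\end{equation}
Hence $n\leq m$. The first inequality is attained for every $n$. When $\tau$ has
simple zeros, it replaces the conjectured bound by $n\leq\sqrt{4m+1}-1$.

The wording of the conjecture also admits a stricter reading, in which the
classical operator must have parameters $\alpha,\beta>-1$. Let $n_+$ be the
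corresponding number of transformations. We show that $n_+=2$ for some of the
$X_1$ Jacobi polynomials, so that already for $m\leq2$ the statement has to be
understood as a statement about $n$. Nevertheless, $n_+\leq m+1$ always, and
$n_+\leq m$ for all Hermite and Laguerre systems and for all systems with
$m\geq22$.

The paper is organized as follows. Section 2 attaches sets of degrees to an
exceptional operator. In Section 3 we show that every exceptional system is
reached from a classical one by isospectral transformations followed by
state-adding ones, through orthogonal systems only. This contains a converse to
the results of \cite{GKM10}. In Section 4 we shorten this chain and obtain the
first inequality of \eqref{eq:main}. In Section 5 we bound the multiplicities of
the zeros of $\tau$ and obtain the second. Section 6 contains the examples.

Two questions are not settled here. We do not know whether $n=O(\sqrt m)$ when
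$\tau$ has multiple zeros. Nor do we decide whether $n_+\leq m$ for all Jacobi
systems with $2\leq m\leq21$.

\section{Preliminaries}

Write $D=d/dx$ and $T=pD^2+qD+r$. An \emph{exceptional system of codimension
$m$} is a sequence of real eigenpolynomials of $T$, of strictly increasing
degrees omitting exactly $m$ values, which is an orthogonal basis of
$\rL^2(I,W dx)$. Here $W=p^{-1}\exp\int q/p$ is positive on the interval $I$
and has finite moments, and $pWy\to0$ at the ends of $I$ for all polynomials
$y$. An operator is \emph{classical} if $p,q,r$ are polynomials of degrees at
most $2,1,0$.

A \emph{Darboux transformation} replaces $BA+E$ by $AB+E$, where $A,B$ are first
order operators with rational coefficients and $E$ is a constant. The numbers
$n\leq n_+$ of the Introduction count such transformations. Operators that are
conjugate by a rational function (gauge equivalent) are identified. Both numbers
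are unchanged by affine changes of $x$ and of $T$.

\subsection{The normal form}

In the Hermite, Laguerre and Jacobi cases respectively, let
\begin{align*}
 &p=1, && I=\Rset, && w=e^{-x^2}, && x=z,\\
 &p=x, && I=(0,\infty), && w=x^\alpha e^{-x}, && x=z^2/4,\\
 &p=1-x^2, && I=(-1,1), && w=(1-x)^\alpha(1+x)^\beta, && x=\cos z .
\end{align*}
In the last two cases put $\xi=x$ and $\xi=1-x$, respectively. Given distinct
$\zeta_1,\dots,\zeta_K\in\Cset$ with $p(\zeta_i)\neq0$, and integers
$\nu_i\geq1$, set
\[
 \tau=\prod_i(x-\zeta_i)^{\nu_i(\nu_i+1)/2},\quad
 \eta=\prod_i(x-\zeta_i)^{\nu_i},\quad N=\deg\tau,\quad m_0=\deg\eta,
\]
\[
 T(\tau,w)=w^{-1}D\,pw\,D+2p\,(\log\tau)''+p'\,(\log\tau)' .
\]
Constant factors in $\tau$ are ignored. We call $(\tau,w)$
\emph{monodromy-free} if, for every $E\in\Cset$, all solutions of
$T(\tau,w)f=Ef$ are meromorphic at each $\zeta_i$. We call it \emph{regular} if,
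in addition, $\tau$ is real and has no zeros in $I$, and the parameters of $w$
are greater than $-1$.

We use two results of \cite{GFGM19}.
\begin{enumerate}
\item[(F1)] Up to affine changes and gauge equivalence, the operator of an
exceptional system is $T(\tau,w)$ for a regular pair. After cancellation of
their common factor, the eigenpolynomials are of the form $\eta f$, with $f$ an
eigenfunction of $T(\tau,w)$ (Sections 5 and 7 there).
\item[(F2)] If two second order operators with rational coefficients are
intertwined by a non-zero operator of order $d$ with rational coefficients, then
they are connected by at most $d$ Darboux transformations (Theorem 3.10 there,
whose proof splits off one first order factor at each step).
\end{enumerate}

The substitution $\psi=(pw^2)^{1/4}f$ turns $T(\tau,w)$ into $\partial_z^2-V$,
where $V=V_w-2\partial_z^2\log\tau$. Up to a constant, $V_w$ is respectively
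\begin{equation}\label{eq:Vw}
 z^2,\qquad \frac{z^2}{16}+\frac{\alpha^2-1/4}{z^2},\qquad
 \frac{\alpha^2-1/4}{4\sin^2(z/2)}+\frac{\beta^2-1/4}{4\cos^2(z/2)} .
\end{equation}
Let $z_i$ lie over $\zeta_i$ and put $t=z-z_i$. By the criterion of Duistermaat
and Gr\"unbaum \cite{DG}, a monodromy-free pair satisfies
\begin{equation}\label{eq:locus}
 V(z_i+t)-V(z_i-t)=O(t^{2\nu_i+1}).
\end{equation}
As in \cite{Ob,Zh}, let $M_i$ be the space of germs $\psi$ such that
$t^{\nu_i}\psi$ is holomorphic and has no terms in $t,t^3,\dots,t^{2\nu_i-1}$.
The leading term of $V$ is $\nu_i(\nu_i+1)t^{-2}$. Together with
\eqref{eq:locus}, this shows that $M_i$ is invariant under $\partial_z^2-V$ and
contains all its local eigenfunctions. By differentiation with respect to $E$,
it contains the generalized eigenfunctions too. A product of two elements of
$M_i$ has zero residue.

\subsection{Degree sets}

Fix a monodromy-free pair and write $T=T(\tau,w)$. A \emph{type} is a pair of
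signs $\sigma=(\sigma_1,\sigma_2)$, and we put
\[
 w^\sigma=x^{\sigma_1\alpha}e^{-\sigma_2x}\qquad\text{or}\qquad
 w^\sigma=(1-x)^{\sigma_1\alpha}(1+x)^{\sigma_2\beta}.
\]
We refer to $(+,+)$, $(+,-)$, $(-,+)$ as types $0$, I, II. In the Hermite case
there are only type $0$ and its opposite, with $w^\sigma=e^{\mp x^2}$. By
\eqref{eq:Vw}, replacing $w$ by $w^\sigma$ changes $V$ by a constant.

For $v$ holomorphic and non-zero near each $\zeta_i$, let $U(v)$ be the space of
$f$ such that $\eta f$ is a polynomial and $(pv^2)^{1/4}f\in M_i$ for all $i$.
Let $S(v)\subset\Zset$ be the set of degrees at infinity of its non-zero
elements. The space $\eta U(v)$ is defined by $m_0$ independent linear
conditions on polynomials. Hence $S(v)\subset[-m_0,\infty)$, and
\begin{equation}\label{eq:count}
 \text{$S(v)$ has exactly $R$ elements less than $R$, for all large $R$.}
\end{equation}
If one set with property \eqref{eq:count} contains another, they are equal. For
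such a set $S=\{s_0<s_1<\cdots\}$, the numbers $j-s_j$ form a partition, whose
size we denote by $\|S\|$. It vanishes only for $S=\Nz$.

If $f\in U(w^\sigma)$ and $g\in U(w^{-\sigma})$, then $fg\,dx$ has no finite
residues, so $\deg f+\deg g\neq-1$. With \eqref{eq:count} this gives
\begin{equation}\label{eq:dual}
 k\in S(w^\sigma)\iff -1-k\notin S(w^{-\sigma}).
\end{equation}

The operator $T$ preserves the space $(w^\sigma/w)^{1/2}U(w^\sigma)$ and is
triangular with respect to the degree. The diagonal entry in degree $k$ is $-2k$
for type $0$ in the Hermite case. It is $-k$, $\alpha+1+k$, $\alpha-k$ for types
$0$, I, II in the Laguerre case. In the Jacobi case it is
\begin{equation}\label{eq:kappa}
 \rho^2-\kappa^2,\qquad\text{where}\quad \rho=\tfrac12(\alpha+\beta+1),\quad
 \kappa=k+\tfrac12(\sigma_1\alpha+\sigma_2\beta+1).
\end{equation}
We call $\kappa$ the \emph{exponent}, since the corresponding $\psi$ behaves like
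$x^\kappa$ at infinity.

The next lemma supplies eigenfunctions of negative degree. The determinant in
its proof is modelled on Wilson's tau functions \cite{Wi}.

\begin{lem}\label{lem:neg}
If $N>0$, then $S(w)$ or $S(w^\rII)$ has a negative element. In the Hermite case
$S(w)$ has one.
\end{lem}
\emph{Proof.} Put $h=x$ in the Hermite case and $h=\log\xi$ otherwise, and let
$U_a=U(we^{2ah})$ for $a\in\Cset$. An element $f\in U_a$ of negative degree is a
combination of the fractions $(x-\zeta_l)^{-s}$, $1\leq s\leq\nu_l$, for which
the coefficient of $t^{2j-1}$ in
\[ t^{\nu_i}(pw^2)^{1/4}e^{a(h-h(\zeta_i))}f \]
vanishes for all $i$ and $1\leq j\leq\nu_i$. Let $\Delta(a)$ be the determinant
of this square linear system.

The entry in row $(i,j)$ and column $(l,s)$ is a polynomial in $a$. Its degree is
at most $2j-1-\nu_i+s$ if $l=i$, and at most $2j-1-\nu_i$ otherwise. Since
$\sum_j(2j-1-\nu_i)=0$, we get $\deg\Delta\leq N$, and only the diagonal blocks
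contribute to $a^N$. Because $\partial_zh(z_i)\neq0$, the $i$th block contributes
a non-zero multiple of $\det[1/(2j-1-r)!]$, where $r=\nu_i-s$. After row $j$ is
multiplied by $(2j-1)!$, this is the Vandermonde determinant of
$1,3,\dots,2\nu_i-1$. Hence $\deg\Delta=N>0$, and we may choose $a$ with
$\Delta(a)=0$ and $\Delta(a-1)\neq0$. Let $0\neq f\in U_a$ have negative degree.

In the Hermite case, $e^{-ax}Te^{ax}$ preserves $U_a$. If $a\neq0$, it raises all
degrees by exactly one, which is incompatible with \eqref{eq:count} and
$\deg f<0$. Thus $a=0$.

In the other cases choose $E$ so that the leading term at infinity cancels in
$(T-E)(\xi^af)$. Then $(T-E)(\xi^af)=\xi^{a-1}f_1$ with $f_1\in U_{a-1}$ and
$\deg f_1\leq\deg f$. Therefore $f_1=0$. The indicial roots at $\xi=0$ are $0$
and $-\alpha$. After removing from $f$ its zero at $\xi=0$, if there is one, we
obtain an element of $U(w)$ or $U(w^\rII)$ of negative degree. QED

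\subsection{Regular pairs}

Let $(\tau,w)$ be regular. Then $T$ is symmetric on $U(w)\subset\rL^2(I,w\,dx)$,
so $U(w)$ has an orthogonal basis of real eigenfunctions, one of each degree in
$S(w)$. They are complete, because $U(w)\supset\eta\,\Cset[x]$ and polynomials
are dense in $\rL^2(I,\eta^2w\,dx)$. Their eigenvalues are distinct, since
$pw(fg'-f'g)$ tends to zero at the ends of $I$ for $f,g\in U(w)$. We list them as
$y_0,y_1,\dots$, with eigenvalues $E_0>E_1>\cdots$.

The closure of $T$ is a self-adjoint operator with separated boundary conditions.
By the oscillation theorem \cite[\S14]{We}, $y_j$ has exactly $j$ zeros in $I$.
It does not vanish at a finite end of $I$, since the indicial roots there are $0$
and a number less than $1$.

Thus every regular pair gives an exceptional system $\{\eta y_j\}$ of codimension
$m_0$. By (F1), every exceptional system is of this form up to a common
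polynomial factor, so that
\begin{equation}\label{eq:m0} m_0\leq m. \end{equation}
The polynomials $\tau y_j$ constitute the natural gauge of \cite{GFGM19}, and
their codimension is $N$. If $\tau$ has simple zeros, then $N=m_0$.

\begin{lem}\label{lem:green}
Let $(\tau,w)$ be regular, and let $\phi=(w^\sigma/w)^{1/2}f$, with
$0\neq f\in U(w^\sigma)$ real, satisfy $T\phi=E\phi$ with $E>E_0$. Suppose that
$\Theta=pw\,y_0^2\,(\phi/y_0)'$ tends to zero at one end of $I$. Then
$|\phi/y_0|$ and $|\Theta|$ increase strictly away from that end. In particular,
$\phi$ has no zeros in $I$.
\end{lem}
\emph{Proof.} We have $\Theta'=(E-E_0)\,w\,y_0^2\,(\phi/y_0)$, and we may take
$\phi/y_0>0$ near the given end. As long as $\phi/y_0$ remains positive,
$|\Theta|$ grows, and $\Theta$ has the sign that makes $\phi/y_0$ grow. Hence
$\phi/y_0$ remains positive. QED

\section{The Darboux transformation}

A \emph{seed} of type $\sigma$ and degree $k$ is an eigenfunction
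$\phi=(w^\sigma/w)^{1/2}f$ of $T$ such that $f\in U(w^\sigma)$ has degree $k$ and
does not vanish at the zeros of $p$. Given a seed, put $\htau=\tau f$, and let
$\hw$ be $w$ with $\alpha,\beta$ replaced by $\alpha+\sigma_1,\beta+\sigma_2$
wherever they occur. Thus $\hw^\sigma=pw^\sigma$.

\begin{lem}\label{lem:step}
The pair $(\htau,\hw)$ is monodromy-free, and $\deg\htau=N+k$. The Darboux
transformation with $A=(pw/\hw)^{1/2}(D-\phi'/\phi)$ takes $T$ to
$T(\htau,\hw)+\gamma$, where the constant $\gamma$ depends only on $w$ and
$\sigma$. The inverse transformation comes from the seed of type $-\sigma$ with
rational part $1/f$. Furthermore,
\begin{equation}\label{eq:shift}
 S(\hw^\sigma)=\bigl(S(w^\sigma)\setminus\{k\}\bigr)-1,\qquad
 \|S(\hw^\sigma)\|=\|S(w^\sigma)\|+k .
\end{equation}
\end{lem}
\emph{Proof.} In the variable $z$ the seed becomes $\psi=(p(w^\sigma)^2)^{1/4}f$,
and $A$ becomes $\pm(\partial_z-\psi_z/\psi)$. The new potential is
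$V-2\partial_z^2\log\psi$. By \eqref{eq:Vw}, it differs from
$V_{\hw}-2\partial_z^2\log\htau$ by a constant independent of $\tau$ and $f$. The
inverse transformation has seed $1/\psi$.

At a point with $p\neq0$ where $\tau$ has multiplicity $\nu(\nu+1)/2$,
$\nu\geq0$, the order of $f$ is $-\nu$ or $\nu+1$. So $\htau$ is a polynomial of
the required form. For all eigenvalues but one, $A$ is a bijection between the
solution spaces. The new monodromy is therefore trivial for these eigenvalues,
and by continuity for all.

The space $U(w^\sigma)$ is spanned by generalized eigenfunctions of
$T(\tau,w^\sigma)$. The operator $D-f'/f$ maps them to rational generalized
eigenfunctions of $T(\htau,\hw^\sigma)$ with no poles at the zeros of $p$, and
such functions lie in $U(\hw^\sigma)$. It sends degree $j\neq k$ to degree $j-1$.
Now \eqref{eq:shift} follows from \eqref{eq:count}. QED

\medskip
We call such a transformation a \emph{step} of type $\sigma$. Taking $\tau=f=1$,
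one finds $\gamma=-2$ for Hermite steps of type $0$, and $\gamma=-1,0$ for
Laguerre steps of types $0$, II. For Jacobi steps $\gamma=\rho^2-\hat\rho^2$.

\begin{thm}\label{thm:chain}
Let $(\tau,w)$ be regular. For all large $R$, deleting the ground state $R$ times
gives a pair $(\tilde\tau,\tilde w)$ from which some number $\ell$ of isospectral
steps of type II lead to a classical operator. All the pairs in this chain are
regular. If $S_1=S(w)$, and $S_2=S(\tilde w^\rII)$ is formed with $\tilde\tau$,
then
\begin{equation}\label{eq:size} N=\|S_1\|+\|S_2\| . \end{equation}
In the Hermite case $\ell=0$, and we put $S_2=\Nz$.
\end{thm}
\emph{Proof.} The ground state $y_0$ is a seed of type $0$ without zeros in $I$,
so the corresponding step gives a regular pair. By \eqref{eq:shift}, its
eigenfunctions are the images of $y_1,y_2,\dots$, and $N-\|S(w)\|$ is unchanged.
Take $R$ so large that $S_1$ contains all integers $\geq R$, and that
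$y_0,\dots,y_{R-1}$ are the eigenfunctions of degree less than $R$. In the Jacobi
case require also $\beta+R\geq N$. After $R$ deletions we have a regular pair
with
\begin{equation}\label{eq:stable}
 S(w)=\Nz,\qquad\text{and $\beta\geq N$ in the Jacobi case.}
\end{equation}

Consider any regular pair satisfying \eqref{eq:stable} and $N>0$. Here $E_0=0$.
By Lemma \ref{lem:neg}, we are not in the Hermite case, and the least element $k$
of $S(w^\rII)$ satisfies $-N\leq k\leq-1$. A real $f\in U(w^\rII)$ of degree $k$
gives an eigenfunction $\phi=\xi^{-\alpha}f$. Its eigenvalue is $\alpha-k$ in the
Laguerre case and $(\alpha-k)(\beta+1+k)$ in the Jacobi case, and so is positive.

Lemma \ref{lem:green} applies, starting from $x=\infty$ or $x=-1$, respectively.
At $\xi=0$ the limit of $\Theta$ is a multiple of the value of $\alpha f$, so
this value is not zero. Since $|\phi/y_0|$ increases towards $\xi=0$, we get
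$\alpha>0$. Thus $\phi$ is a seed, and the new pair is regular.

The operator $A=\xi(D-\phi'/\phi)$ maps $U(w)$ into $U(\hw)$, as in the proof of
Lemma \ref{lem:step}. It preserves each degree $j\geq0$, because $j+\alpha-k>0$.
Hence the step is isospectral and \eqref{eq:stable} persists. Both $N$ and
$\|S(w^\rII)\|$ decrease by $|k|$. We repeat the step until $N=0$, at which point
$\|S(w^\rII)\|=0$ as well. This also proves \eqref{eq:size}. QED

\subsection{Shape-invariance}

The degrees of a system are $m,m+1,m+2,\dots$, as assumed in \cite{GKM10},
exactly when $S(w)=\Nz$. In the Laguerre case the proof then allows $R=0$. The
inverse of a type II step is of type I, which is the type of the L1 factorization
of \cite{GKM10}. So every Laguerre system with consecutive degrees is obtained by
iterating that isospectral transformation; it is a multi-indexed system in the
sense of \cite{OS11}.

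In all three cases, repeated deletion of the ground state lowers $N$ by
$\|S(w)\|$ in total. Hence a family of regular pairs with fixed $N$ can be closed
under the state-deleting transformation only if its members have consecutive
degrees. Conversely, by \eqref{eq:shift}, the family of all regular pairs with
consecutive degrees and a given $N$ is closed.

\section{The number of transformations}

With the notation of Theorem \ref{thm:chain}, define for $c\in\Zset$
\[
 F_i(c)=\#\{k\in S_i:k<c\}+\#\{k\notin S_i:k\geq c\},\qquad i=1,2.
\]
This is the girth function of \cite{GGM1}. The increment $F_i(c+1)-F_i(c)$ is $1$
if $c\in S_i$, and $-1$ otherwise. By \eqref{eq:count}, $F_i(c)\geq|c|$ and
$F_i(c)\equiv c \pmod 2$. Lowering one element of $S_i$ by one raises a single
value of $F_i$ by two. Therefore \eqref{eq:size} reads
\begin{equation}\label{eq:area}
 2N=\sum_{c\in\Zset}\bigl(F_1(c)-|c|\bigr)+\sum_{c\in\Zset}\bigl(F_2(c)-|c|\bigr).
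\end{equation}

\subsection{Cancellation of steps}

We assign to $T$ the \emph{site} $(0,0)\in\Zset^2$. Steps of types $0$ and II add
$(1,0)$ and $(0,1)$ to the site, and their inverses subtract these vectors. In
the Hermite case the second coordinate is always zero. At the site $c=(c_1,c_2)$
the parameters are
\[ \alpha+c_1-c_2,\qquad \beta+c_1+c_2, \]
and the accumulated constant $\gamma$ is $-2c_1$, $-c_1$ or
$\rho^2-(\rho+c_1)^2$. Let $T_c$ be the classical operator with these data. We
call $c$ \emph{positive} if the parameters of $T_c$ are greater than $-1$. The
Jacobi case with $\alpha,\beta\in\Zset$ will be called the \emph{integral case}.

A step from $c$ with a seed of degree $k$ has \emph{position} $j=k+c_1$ if it is
of type $0$, and $j=k+c_2$ if it is of type II. Its eigenvalue, including the
accumulated constant, is $-2j$ in the Hermite case, and $-j$ or $\alpha-j$ in the
Laguerre case. In the Jacobi case it is $\rho^2-\kappa^2$, and the exponent is
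\begin{equation}\label{eq:pos}
 \kappa=j+\tfrac12(\alpha+\beta+1)\qquad\text{or}\qquad
 \kappa=j+\tfrac12(\beta-\alpha+1).
\end{equation}
Consider one step, and the inverse of another step of the same type and position.
They have the same eigenvalue, opposite types and, in the Jacobi case, opposite
exponents. We call them a \emph{cancelling pair}.

\begin{lem}\label{lem:cancel}
Let $c$ be a site, assumed positive in the integral case. Then $T$ is obtained
from $T_c$ by at most $F_1(c_1)+F_2(c_2)$ Darboux transformations.
\end{lem}
\emph{Proof.} The chain of Theorem \ref{thm:chain} ends at $T_{(R,\ell)}$. By
\eqref{eq:shift}, the positions of its steps are the elements of $S_1$ less than
$R$ and the elements of $S_2$ less than $\ell$. Also, $S_2$ contains all integers
$\geq\ell$.

Go from $T_c$ to $T_{(R,\ell)}$ by steps with $f=1$, changing each coordinate
monotonically. Change $c_1$ first if $c_1\leq R$, and last otherwise. If $c$ is
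positive, so are all the sites visited. Then follow the chain of Theorem
\ref{thm:chain} backwards to $T$. All but $F_1(c_1)+F_2(c_2)$ of the steps fall
into disjoint cancelling pairs. Let $L$ be the product of the operators $A$ along
the way, so that $TL=LT_c$. Let $g(E)=\prod(E-E_*)$, with one factor for the
eigenvalue $E_*$ of each pair. By (F2), it suffices to show that $L=L'g(T_c)$,
since then $TL'=L'T_c$.

We follow certain normalized solutions $\psi(z,E)$ along the chain. A step with
seed $\psi_*$ and eigenvalue $E_*$ acts by $\partial_z-\partial_z\psi_*/\psi_*$.
It takes each of these solutions to a multiple of the corresponding solution for
the next operator.

(i) In the Hermite and Laguerre cases take the two formal solutions
$e^{\pm az^2}z^{s_\pm(E)}(1+\cdots)$ at infinity. Here $a=1/2$ or $1/8$, the
$s_\pm$ are affine in $E$, and the coefficients are polynomials in $E$. The
solution with the same exponential as the seed is multiplied by a constant times
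$E-E_*$. The other is multiplied by a constant.

(ii) In the Jacobi case with $\alpha\notin\Zset$ take the Frobenius solutions
$z^{1/2\pm\alpha}(1+\cdots)$, where $\alpha$ is the current parameter. The
derivative of the Wronskian of $\psi_*$ and $\psi$ is $(E-E_*)\psi_*\psi$. Hence
the solution with sign $\sigma_1$ is multiplied by a constant times $E-E_*$. The
other is multiplied by a non-zero constant. If only $\beta\notin\Zset$, work at
$z=\pi$ instead.

(iii) In the integral case all the parameters along the chain are non-negative.
Take the three solutions
\[
 z^{1/2+\alpha}(1+\cdots),\qquad(\pi-z)^{1/2+\beta}(1+\cdots),\qquad
 x^{-\kappa}(1+O(1/x)),
\]
where $E=\rho^2-\kappa^2$. The last is analytic in $\kappa$ for
$\operatorname{Re}\kappa>-1/2$. The first two behave as in (ii). The third is
multiplied by a constant times $\kappa+\kappa_*$, where $\kappa_*$ is the
exponent of the seed. A cancelling pair thus contributes
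$\kappa^2-\kappa_*^2=E_*-E$.

In each case $L$ multiplies every chosen solution by a polynomial, in $E$ or in
$\kappa$, that is divisible by $g(E)$. Moreover, at a root $E_*$ of $g$ the
chosen solutions for $T_c$ include two independent ones. This is clear in (i) and
(ii). In (iii) take $\kappa=|\kappa_*|$. If the first two solutions are
proportional, then they come from a Jacobi polynomial. Its exponent is positive,
so it is independent of the third.

The remainder of $L$ on right division by $T_c-E_*$ has order at most one and
annihilates two independent solutions. Hence $L=L_1(T_c-E_*)$. The multipliers of
$L_1$ are those of $L$ divided by $E-E_*$; by continuity this holds at $E=E_*$
too. We can therefore repeat the argument until $g$ is exhausted. QED

\subsection{Positive sites in the Jacobi case}

Put $\bar\alpha=\lceil\alpha\rceil$, $\bar\beta=\lceil\beta\rceil$, and
\[
 X=c_1+\tfrac12(\bar\alpha+\bar\beta),\quad
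 Y=c_2+\tfrac12(\bar\beta-\bar\alpha),\quad
 G_1(X)=F_1(c_1),\quad G_2(Y)=F_2(c_2).
\]
Both $X$ and $Y$ range over $\Lambda=\Zset+\frac12(\bar\alpha+\bar\beta)$. The
site is positive if and only if $X\geq|Y|$.

\begin{lem}\label{lem:int}
In the integral case, $G_1(X)+G_2(Y)$ attains its minimum at a positive site.
\end{lem}
\emph{Proof.} Let $\cA$ and $\cC$ be the sets of exponents \eqref{eq:pos} of the
elements of $S_1$ and $S_2$. Then $G_1$ increases from $X$ to $X+1$ exactly when
$X+\frac12\in\cA$, and likewise for $G_2$ and $\cC$.

For $f,g\in U(w)$ the form $fgw\,dx$ is rational and has no finite residues, so
$\deg(fgw)\neq-1$. This says that $\cA\cap(-\cA)=\emptyset$. Hence
$G_1(X)\leq G_1(-X)$ for $X\geq0$, and $G_1$ has a minimum at some $X_0\geq0$.

We claim that $0<\kappa\in\cA$ implies $\kappa\in\cC$ and $-\kappa\notin\cC$.
Otherwise, by \eqref{eq:dual}, the exponent $-\kappa$ occurs in
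$U(\tilde w^\rI)$ or in $U(\tilde w^\rII)$. No lower exponent has the same
square, so by triangularity it belongs to an eigenfunction. This eigenfunction is
analytic at one of $x=\pm1$. Apply to it the $R$ inverse steps leading to $T$. By
(iii) above, the result is a non-zero solution of $Ty=(\rho^2-\kappa^2)y$ that is
analytic at the same point. Its exponent is at most $-\kappa$. But such a
solution is unique up to a factor, and $T$ has one of exponent $\kappa$ in
$U(w)$. This proves the claim.

Comparing increments, we obtain for $Y\geq X_0$
\[ G_2(\pm Y)-G_2(\pm X_0)\geq G_1(Y)-G_1(X_0)\geq0 . \]
Thus $G_2$ has a minimum in $[-X_0,X_0]$. QED

\begin{lem}\label{lem:reflect}
If $\alpha,\beta$ are not both integers, then $G_1(-X)\geq G_1(X+1)-1$ for
$X\geq0$.
\end{lem}
\emph{Proof.} Suppose that $\alpha\notin\Zset$. Let $u$ be the solution of
$Tu=Eu$ that is analytic at $-1$, with $u(-1)=1$. Near $x=1$ write
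$u=a(E)u_1+(1-x)^{-\alpha}u_2$, with $u_1,u_2$ analytic and $u_1(1)=1$. The
function $a$ is real and continuous for real $E$, and $a(E_j)=y_j(1)/y_j(-1)$ has
the sign $(-1)^j$. So $a$ has a zero strictly between any two eigenvalues. At
such a zero $(1-x)^\alpha u$ is rational, and therefore
\begin{equation}\label{eq:between}
 E=\rho^2-\kappa^2,\qquad \kappa\in\Zset+\tfrac12(\beta-\alpha+1).
\end{equation}
If only $\beta\notin\Zset$, we exchange the ends of $I$ and the sign of $\kappa$,
and reach the same conclusion.

Let $\epsilon_1=\bar\alpha-\alpha$ and $\epsilon_2=\bar\beta-\beta$, which lie in
$[0,1)$, and let $\theta=\frac12(1-\epsilon_1-\epsilon_2)$. The numbers
$\pm\kappa$ in \eqref{eq:between} are at distance
$\frac12(1-|\epsilon_1-\epsilon_2|)\geq|\theta|$ from $\Lambda$. An element of
$S_1$ with coordinate $X$ has exponent $X+\theta$.

Suppose that the coordinates $X>0$ and $-X$ both occur in $S_1$. The moduli of
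their exponents are $X\pm\theta$, and $\theta\neq0$ because the eigenvalues are
distinct. Then \eqref{eq:between} gives some $|\kappa|$ at distance less than
$|\theta|$ from $X$, which is impossible. Hence at most $X+1$ of the $2X+1$
coordinates $-X,\dots,X$ occur in $S_1$, and the inequality follows. QED

\subsection{The bound in terms of $N$}

\begin{thm}\label{thm:N}
Every exceptional system satisfies
\[
 \lfloor (n+1)^2/4\rfloor\leq N,\qquad \lfloor n_+^2/4\rfloor\leq N ;
\]
that is, $n\leq\sqrt{4N+1}-1$ and $n_+\leq\sqrt{4N+1}$. In the Hermite, Laguerre
and integral cases, the first inequality holds with $n_+$ in place of $n$.
\end{thm}
\emph{Proof.} Suppose that $F_1(c+j)+F_2(c)\geq d$ for all $c\in\Zset$ and
$j\in\{0,1\}$. Choose $j\equiv d+1\pmod 2$. By parity these sums are then at
least $d+1$, and \eqref{eq:area} gives
\[
 2N\geq\sum_{c\in\Zset}\max(0,\,d+1-|2c+j|)=2\lfloor(d+1)^2/4\rfloor .
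\]
By Lemma \ref{lem:cancel} we may take $d=n$ outside the integral case. We may
take $d=n_+$ in the Hermite case, where $n_+\leq\min F_1$. We may do so in the
Laguerre case, where the sites $(c+j,c)$ are positive, and in the integral case,
by Lemma \ref{lem:int}.

It remains to bound $d=n_+$ in the non-integral Jacobi case. Replacing $x$ by
$-x$ at the outset if necessary, we assume $\beta\geq\alpha$. Lemmas
\ref{lem:cancel} and \ref{lem:reflect} give
\begin{equation}\label{eq:cone}
 G_1(X)+G_2(Y)\geq d-1\qquad\text{whenever } |Y|\leq\max(X,1-X).
\end{equation}
Let $J=\{-\lceil d/2\rceil,\dots,\lfloor d/2\rfloor\}$, and let $j\in\{0,1\}$
have the parity of $d$. Let $c_2$ range over $J$, and $c_1$ over $J+j=-J$. Then
$Y$ ranges over an interval $[l,r]$ with $l+r\geq-1$, and $X$ over $[l+s,r+s]$,
where $s=\bar\alpha+j\geq0$.

We match these two ranges so that $X-Y\equiv s\pmod2$. Let $s_0\in\{0,1\}$ have
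the parity of $s$, and match $Y$ with $X=Y+s_0$ whenever both are in range. These
pairs satisfy the condition in \eqref{eq:cone}. The remaining elements can be
matched with the right parity, since translation by $s$ does this for the full
ranges. They satisfy $X\geq r+1\geq|Y|$.

For each of the $d+1$ pairs we have $c_1+c_2\equiv d\pmod 2$, so that
\eqref{eq:cone} improves to $G_1(X)+G_2(Y)\geq d$. By \eqref{eq:area},
\[ 2N\geq d(d+1)-2\sum_{c\in J}|c|=2\lfloor d^2/4\rfloor.\qquad\text{QED} \]

\section{Multiple zeros and the proof of the conjecture}

The definitions alone give $N\leq m(m+1)/2$, which is too weak by a factor of
two. We gain this factor by showing that a zero of $\tau$ of high multiplicity
forces many other zeros. For a related use of reflections in the poles of a
potential, see \cite{Ve}.

\begin{lem}\label{lem:mult}
If $(\tau,w)$ is regular and $\tau$ has $K$ distinct zeros, then $\nu_i\leq2K$
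for every $i$.
\end{lem}
\emph{Proof.} By \eqref{eq:locus}, the function
\[ \Phi(t)=\int_0^t\bigl(V(z_i+s)-V(z_i-s)\bigr)\,ds \]
vanishes to order at least $2\nu_i+2$ at $t=0$. It suffices to show that $\Phi$
is a non-constant rational function of degree at most $4K+2$, either of $t$ or of
$e^{\mathrm{i}t}$.

In the Hermite and Laguerre cases, $V$ is an even quadratic polynomial plus a
combination of at most $2K+1$ terms $(z-b)^{-2}$. The term with $b=z_i$ cancels
in the integrand. So $\Phi$ is a polynomial of degree at most two plus at most
$4K$ simple fractions. Its coefficient of $t^2$ is a non-zero multiple of $z_i$.
We have $z_i\neq0$, because $\zeta_i$ lies outside the closure of $I$.

In the Jacobi case, $V$ is a constant plus a combination of at most $2K+2$ terms
$\sin^{-2}((z-b)/2)$. Again the term with $b=z_i$ cancels. So $\Phi$ is a
constant plus a combination of at most $4K+2$ functions $\cot((t-b')/2)$, each of
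degree one in $e^{\mathrm{i}t}$. If $\Phi$ were constant, then $V$ would be even
about both $0$ and $z_i$, and would have the period $2z_i$. But $z_i$ is not
real, since $\zeta_i\notin[-1,1]$, while the poles of $V$ have bounded imaginary
parts. QED

\begin{thm}\label{thm:main}
Every exceptional orthogonal polynomial system of codimension $m$ is obtained
from a classical operator by at most $m$ Darboux transformations. Moreover,
$n_+\leq m+1$. The inequality $n_+\leq m$ holds in the Hermite, Laguerre and
integral cases, whenever $m\geq22$, and whenever $m\geq3$ and $\tau$ has simple
zeros.
\end{thm}
\emph{Proof.} By Lemma \ref{lem:mult},
\[
 N-m_0=\sum_i\frac{\nu_i(\nu_i-1)}2\leq K\sum_i(\nu_i-1)=K(m_0-K)
 \leq\lfloor m_0^2/4\rfloor .
\]
With \eqref{eq:m0} this gives
\[ N\leq m+\lfloor m^2/4\rfloor<\lfloor(m+2)^2/4\rfloor . \]
Theorem \ref{thm:N} now yields $n\leq m$ and $n_+\leq m+1$, as well as
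$n_+\leq m$ in the Hermite, Laguerre and integral cases.

Next, put $v=m_0-K$. Then $\nu_i\leq\min(v+1,2(m_0-v))$, and so for $m_0\geq2$
\[
 N-m_0\leq\min\Bigl(\frac{v(v+1)}2,\;v(m_0-v)\Bigr)\leq\frac{(2m_0-1)(m_0+1)}9 .
\]
For the last inequality, use the first term when $v\leq(2m_0-1)/3$ and the second
otherwise. If $m_0\leq1$, then $N\leq1$. Hence, for $m\geq22$,
\[ n_+^2\leq4N+1\leq(8m^2+40m+5)/9<(m+1)^2 . \]
Finally, if the zeros are simple, then $N\leq m$, and $4m+1<(m+1)^2$ for
$m\geq3$. QED

\section{Examples}

\subsection{Laguerre systems attaining the bound}

We show that for every $r\geq0$ there is a Laguerre system with
$N=\lfloor(r+1)^2/4\rfloor$ and $n=r$. Since $m_0\leq N$, it follows that no
general bound in terms of $m$ can be of lower order than $\sqrt m$.

Let $Z_0=\Nz$ and $Z_a=\{-a,-a+2,\dots,a-2\}\cup\{a,a+1,\dots\}$ for $a\geq1$.
Suppose that we have a regular pair with
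\[
 \alpha=-\tfrac12,\qquad S(w)=Z_a,\qquad S(w^\rII)=Z_b,\qquad b\in\{a-1,a\}.
\]
The classical pair is the case $a=b=0$. By \eqref{eq:dual} we have
$b+1\in S(w^\rI)$, so there is a real eigenfunction $e^xf$ with $\deg f=b+1$. It
is a seed, because the indicial roots at $0$ are $0$ and $\frac12$. Its
eigenvalue is $b+\frac32>a=E_0$. By Lemma \ref{lem:green}, applied from $x=0$, it
has no zeros in $I$.

The step therefore gives a regular pair with parameter $\frac12$, and raises $N$
by $b+1$. The operator $A=D-1-f'/f$ maps $U(w)$ into $U(\hw)$ and preserves
degrees. It induces a map $U(w^\rII)\to U(\hw^\rII)$ that raises degrees by one,
and in addition $1/f\in U(\hw^\rII)$. By \eqref{eq:count}, $S(\hw)=Z_a$ and
$S(\hw^\rII)=Z_{b+1}$. Thus $(\htau,\hw^\rII)$ is a regular pair of the same kind
as before, with $(a,b)$ replaced by $(b+1,a)$. After $r$ repetitions,
\[
 a=\lceil r/2\rceil,\qquad b=\lfloor r/2\rfloor,\qquad
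 N=\tfrac12a(a+1)+\tfrac12b(b+1)=\lfloor(r+1)^2/4\rfloor .
\]

Theorem \ref{thm:N} gives $n\leq r$. For the reverse inequality, let $\Sigma$ be
the set of eigenvalues for which an operator has an eigenfunction equal to a
power of $x$ times a rational function. For our system,
$\Sigma=(-Z_a)\cup(-\frac12-Z_b)$. There are $a+b=r$ disjoint pairs $\{E,E-1\}$
with $E\in\Sigma$ and $E-1\notin\Sigma$.

A Darboux transformation changes $\Sigma$ at most at its own eigenvalue. It
preserves $p=x$, and it changes $q$ by a term that is bounded at infinity. A
classical operator connected to our system therefore has the form
$xD^2+(\alpha_0+1-x)D+\gamma_0$. Its set
$\Sigma=(\gamma_0-\Nz)\cup(\gamma_0+\alpha_0-\Nz)$ has no such pairs. Each of the
$r$ pairs requires a transformation, so $n\geq r$.

\subsection{The $X_1$ Jacobi polynomials with negative parameters}

Let $\alpha\neq\beta$ both lie in $(-1,0)$. The $X_1$ Jacobi polynomials of
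\cite{GKM09} form an exceptional system with
$\tau=(\beta-\alpha)x-\alpha-\beta$ and degrees $1,2,3,\dots$. Thus $m=N=1$ and
$S(w)=\Nz$.

Suppose that this system is obtained by one transformation from a Jacobi operator
with $\alpha_0,\beta_0>-1$. The kernel of $A$ is spanned by a solution of the
Jacobi equation with rational logarithmic derivative. Such a solution is a seed,
of some type $\sigma$. Comparing potentials gives $\htau=\tau$ and
$\alpha_0+\sigma_1=\pm\alpha$. Gauge equivalence makes $\hw/w$ the square of a
rational function, so the sign is $+$.

Since $\alpha<0$ and $\alpha_0>-1$, we must have $\sigma_1=-1$. In the same way
$\sigma_2=-1$. By Lemma \ref{lem:step}, $1/\tau\in U(w)$, contrary to
$S(w)=\Nz$. By Theorem \ref{thm:main}, this system has $n=1$ and $n_+=2=m+1$.

\end{document}
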